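# Weak-Coupling dc Resistivity of a Fermi Lattice Gas across the Mott-Ioffe-Regel Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the resistivity law $\rho\propto U^2T$, with its coefficient, for a clean Hubbard Hamiltonian at finite density. One spin component fills a semi-infinite cubic lattice, and the other is confined to its surface. The leading high-temperature term of the Kubo conductivity is shown to equal the Boltzmann prediction, with an error that vanishes relative to the dc value as $U/t\to0$. The bound is uniform in frequency down to zero, in the surface area, and in the tunneling energy of the confined atoms. It therefore determines the dc resistivity at fixed small interaction strength. The result extends from equal masses to an incoherent regime in which the mean free path is an arbitrarily small fraction of a lattice spacing. No saturation occurs at the Mott-Ioffe-Regel limit.

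## I. Introduction

In a bad metal the resistivity keeps growing, often linearly in temperature, after the apparent mean free path has dropped to the lattice spacing [1]. At this Mott-Ioffe-Regel (MIR) limit, semiclassical transport theory loses its usual justification.

Optical lattices test whether tunneling and on-site repulsion alone produce such behavior. Xu, McGehee, Morong and DeMarco [2] measured how a current of $\downarrow$ atoms decays through collisions with $\uparrow$ atoms. They reported scaling consistent with $U^2T$, the onset of incoherent transport, and an approach to the MIR limit, which they could not cross. Later experiments found $T$-linear resistivity in two dimensions [3] and resolved the conductivity spectrum and its saturation with $U$ in three [4,5]. In Refs. [3,5] the mean free path did not fall below a lattice spacing.

At high temperature the Kubo formula has a prefactor $1/T$. Linear resistivity follows if the current autocorrelation has a finite, nonzero time integral [6,7], and establishing this is the difficult step. It has been studied with dynamical mean-field theory [7], finite clusters [6,8], kinetic theory [9] and expansions around solvable limits [10]. These methods do not bound the contribution of arbitrarily long times. Even at weak coupling, the exactness of the Boltzmann dc resistivity has been questioned [11].

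Rigorous results are of two kinds. For fermions at finite density, Ref. [12] derives golden-rule damping of the one-particle correlation in four or more dimensions, up to a small multiple of the collision time. For a single particle coupled to a free field, diffusion has been proved for all times [13]. We know of no published proof that a Hubbard Hamiltonian at finite density in two or three dimensions has a finite dc conductivity.

Here we give such a proof for the high-temperature coefficient of the conductivity in a mixed-dimensional geometry [14], and we compute its value. As in Ref. [2], a $\downarrow$ current relaxes through Hubbard collisions with $\uparrow$ atoms. There is no disorder, noise or Markov approximation.

## II. Results

**Model and mass current.** Let $\Lambda=(\mathbb Z/\ell\mathbb Z)^2$ with $\ell$ even. The $\uparrow$ atoms, with operators $c$, occupy sites $(x,j)$ with $x\in\Lambda$ and $j=1,2,\dots$. The $\downarrow$ atoms, with operators $d$, occupy the plane $j=1$. The Hamiltonian is

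$$H=-t\sum_{\langle ii'\rangle}(c_i^\dagger c_{i'}+\mathrm{h.c.})-t_\downarrow\sum_{\langle xy\rangle}(d_x^\dagger d_y+\mathrm{h.c.})+U\sum_x d_x^\dagger d_x\,c_{x,1}^\dagger c_{x,1}.$$

For $t_\downarrow=t$ this is the ordinary Hubbard model with a spin-dependent wall. We set $\hbar$, $k_B$, $t$ and the lattice spacing to one, and write $\lambda=t_\downarrow/t$. The $\downarrow$ dispersion is $e_k=\lambda\epsilon_k$, with $\epsilon_k=-2(\cos k_1+\cos k_2)$. The current is $\mathcal J=\sum_kv_kd_k^\dagger d_k$, with $v_k=2\lambda\sin k_1$.

Let $\langle\cdot\rangle_\infty$ be the infinite-temperature state with $\uparrow$ filling $\nu$ and $\downarrow$ filling $n$. At complex frequency $z=\eta-i\omega$ with $\eta>0$, the Kubo conductivity is $K(z)/T$ to leading order in $1/T$, where

$$K(z)=\frac1{|\Lambda|}\int_0^\infty e^{-zs}\,\langle \mathcal J\,e^{isH}\mathcal Je^{-isH}\rangle_\infty\,ds .$$

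**Transport lifetime.** Put $g=U\sqrt{\nu(1-\nu)}$. In terms of Bessel functions, define

$$G(s)=\frac{J_1(2s)}s,\qquad F_p(s)=\prod_{i=1,2}J_0\!\left(4s\sin\frac{p_i}2\right),\qquad S(p,\omega)=\int_{-\infty}^\infty G(s)^2F_p(s)\cos(\omega s)\,ds .$$

The golden-rule collision operator is $g^2\mathcal C$, where

$$(\mathcal C\chi)_k=\int\frac{d^2k'}{(2\pi)^2}\,S(k-k',e_k-e_{k'})\,(\chi_k-\chi_{k'}).$$

With the inner product normalized to the Brillouin zone, the Boltzmann prediction is

$$K_B(z)=n(1-n)\,\langle v,(z+g^2\mathcal C)^{-1}v\rangle .$$

**Theorem.** *Fix $\nu,n\in(0,1)$ and $\delta>0$. There are $U_0>0$ and $\ell_0$ such that*

$$|K(z)-K_B(z)|\le\delta\,K_B(0)\tag{1}$$

*for all $0<U\le U_0$, all $0<\lambda\le1$, all even $\ell\ge\ell_0$ and all $\operatorname{Re}z>0$.*

Because $U_0$ does not depend on $\ell$ or $z$, we may take $\ell\to\infty$ and then $z\to0$ at fixed $U$. By dc value we mean any resulting limit point. Equation (1) also shows that the current has a bounded spectral density. Its Drude weight is therefore zero and its autocorrelation tends to zero.

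Define $\gamma(\lambda)=\langle v,v\rangle/\langle v,\mathcal C^{-1}v\rangle$, which lies between two positive constants for $0<\lambda\le1$. The transport lifetime is the time integral of the normalized current autocorrelation. For small $\delta$, Eq. (1) gives

$$\tau_t=\frac{\hbar\,t}{\gamma\,\nu(1-\nu)\,U^2}\,[1+O(\delta)].$$

**$T$-linear resistivity.** For particles of charge $e$, the leading high-temperature term of the sheet resistivity is

$$\rho=\frac{\hbar}{e^2}\,\frac{\gamma\,\nu(1-\nu)}{2n(1-n)}\,\frac{U^2k_BT}{t\,t_\downarrow^2}\,[1+O(\delta)].\tag{2}$$

As $\lambda\to0$, $\mathcal C$ becomes a convolution with eigenfunction $\sin k_1$. Then $K_B$ has the Drude form, and

$$\gamma(0)=\int_{-\infty}^\infty\frac{J_1(2s)^2}{s^2}\,J_0(2s)^2\left[J_0(2s)^2-J_1(2s)^2\right]ds .$$

**Crossing the MIR limit.** The root-mean-square speed of a $\downarrow$ atom is $2\lambda$. In lattice spacings, the mean free path is therefore

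$$l=\frac{2\,t\,t_\downarrow}{\gamma\,\nu(1-\nu)\,U^2}\,[1+O(\delta)].$$

The theorem imposes no relation between $t_\downarrow$ and $U$. At equal masses $l\gg1$. For $t_\downarrow\ll g^2/t$, the lifetime is much shorter than the tunneling time $\hbar/t_\downarrow$, and $l\ll1$. This violates the MIR limit whether $l$ is compared with the lattice spacing or, as in Ref. [2], with the interparticle spacing. Equation (2) holds with the same accuracy throughout the crossover.

## III. Discussion

Scaling as $U^2T$, incoherent transport and the absence of saturation are thus provable properties of a Hubbard Hamiltonian. In this model the Boltzmann value remains correct where the mean free path is far too short for the usual argument. The small parameter is $U/t$, while $U/t_\downarrow$ may be arbitrarily large.

The proof uses the fact that particle-hole pairs made in collisions escape into the bulk. This gives a norm on observables that decreases at a rate set by local commutators. Slowly diffusing density fluctuations never have to be estimated.

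Several ingredients come from earlier work. Positive commutators have been used for small systems coupled to reservoirs [15]. Correction terms that spread dissipation to further degrees of freedom are the idea of hypocoercivity [16]. Exponential weights on operator size appear in the numerical method of Ref. [17]. Dirichlet-form bounds and the path argument in Lemma 1 are standard for stochastic lattice gases [18]. The new step is a monotone norm that works at a coupling independent of the number of particles.

The result has limits. It does not cover two components that both fill the bulk. It concerns the coefficient of $1/T$, so $T\to\infty$ is taken before $z\to0$. The threshold $U_0$ is not explicit, and we make no claim for the values $U/t\ge2.3$ of Ref. [2]. Finally, the factor $T$ in Eq. (2) is thermodynamic and $\tau_t$ is independent of $T$. We therefore do not explain the decrease of $\tau_t$ with temperature reported in the trapped gas.

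## IV. Methods

Positive constants $C$ and $c$ may depend on $\nu$ and $n$, but never on $U\le1$, $\lambda$, $\ell$ or $z$. Subscripts show further dependence. We write $|O|^2=O^\dagger O$ and $\mu(r)=(1+r^2)^{-3/4}$.

**Collision kernel.** The $\uparrow$ hopping matrix is $h=h_\parallel+h_\perp$. The spectral density of $h_\perp$ at the end site $\delta_1$ is $D(E)=\sqrt{4-E^2}/2\pi$. Hence $\langle\delta_1,e^{ish_\perp}\delta_1\rangle=G(s)$, which is real and even and obeys $|G|\le C\mu$.

The function $F_p(s)$ is the average of $e^{is(\epsilon_{k+p}-\epsilon_k)}$ over $k$. Let $F^\ell_p(s)$ be the same average over the discrete momenta of $\Lambda$. It is real because $\ell$ is even, and it converges to $F_p(s)$ uniformly for bounded $s$.

Let $\mathcal K$ be the compact set of pairs $(p,\epsilon_{k+p}-\epsilon_k)$. For each $p$ these energies fill a symmetric interval, so $\mathcal K$ also contains every $(p,e_{k+p}-e_k)$.

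Define $S_1$ in the same way as $S$, with $G^2$ replaced by $(G*G)G$. Up to positive factors, $S$ and $S_1$ are the $k$-averages of $D*D$ and $D^2*D$, evaluated at $\omega-\epsilon_{k+p}+\epsilon_k$. These convolutions are continuous, nonnegative, and positive at zero. Thus $S$ and $S_1$ are strictly positive on $\mathcal K$.

Since $\langle\chi,\mathcal C\chi\rangle=\frac12\iint S\,|\chi_k-\chi_{k'}|^2$, we have $c\le\mathcal C\le C$ on odd functions. In particular, $K_B(0)\ge c\lambda^2/g^2$.

**Operator space.** We regard observables as vectors with inner product $\langle X^\dagger Y\rangle_\infty$, and denote the identity by $\Omega$. In the layer we keep only operators that conserve the $\downarrow$ number. For such an operator $O$, let $O^L$ and $O^R$ be left and right multiplication, and put $\nabla O=O^L-O^R$. Write $m_x=d_x^\dagger d_x$ and $q_x=\nabla m_x$. Then $\sum_xq_x=0$.

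For the $\uparrow$ gas we use the Araki-Wyss representation $c=\sqrt{1-\nu}\,a+\sqrt\nu\,b^\dagger$ [19]. Here $a$ and $b$ are Fock fermions with one-particle Hamiltonians $h$ and $-h$, and $a_x,b_x$ refer to the surface site $\delta_{x,1}$. On each site, $(c^\dagger c)^L-(c^\dagger c)^R=a^\dagger a-b^\dagger b$. The Liouvillian $L=[H,\cdot\,]$ is therefore

$$L=L_0+g(\Pi+\Pi^\dagger)+UB,\qquad \Pi=\sum_xa_x^\dagger b_x^\dagger q_x,\qquad B=\sum_x(\alpha_xa_x^\dagger a_x-\alpha_x'b_x^\dagger b_x).$$

Here $L_0$ is the free part, $\alpha_x=(1-\nu)m_x^L+\nu m_x^R$ and $\alpha'_x=\nu m_x^L+(1-\nu)m_x^R$. With $u=(z-iL)^{-1}\mathcal J$, we have $K(z)=\langle\mathcal J,u\rangle/|\Lambda|$.

For an operator on this space, write $\dot O=i[O,L]$, $\partial_0O=i[O,L_0]$ and $O(s)=e^{-isL_0}Oe^{isL_0}$. Then

$$\begin{aligned}\dot a(f)&=\partial_0a(f)+i\sum_y\langle f,\delta_{y,1}\rangle(g\,b_y^\dagger q_y+U\alpha_ya_y),\\ \dot b(f)&=\partial_0b(f)-i\sum_y\langle f,\delta_{y,1}\rangle(g\,a_y^\dagger q_y+U\alpha'_yb_y).\end{aligned}\tag{3}$$

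All computations take place on vectors with finite exponential moments, of every order, of the number of $a$ and $b$ excitations. At fixed $\ell$, both $L$ and the operator $\mathcal N$ below are bounded perturbations of number-conserving operators that grow at most linearly with this number. The perturbations change the number by at most two. The Dyson series then shows that $e^{isL}$ and $e^{\theta\mathcal N}$ preserve this domain and are differentiable on it.

**Controlled operators.** Put $f_r=e^{-irh_\perp}\delta_1$ and

$$\hat a_x(r)=a(\delta_x\otimes f_r),\qquad \hat b_x(r)=b(\delta_x\otimes f_{-r}),\qquad N(r)=\sum_x\left(|\hat a_x(r)|^2+|\hat b_x(r)|^2\right).$$

The freely evolved operators $a_x(r)$ and $b_x(r)$ differ from these by a unitary matrix acting on $x$. The hats may therefore be dropped in $N(r)$. Modes with $r>0$ are incoming, and those with $r<0$ are outgoing. Define the dissipation

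$$\mathcal D=\mathcal D_\uparrow+g^2(P+\lambda^2P'),$$

$$\mathcal D_\uparrow=\int\mu(r)N(r)\,dr,\qquad P=\sum_xq_x^2,\qquad P'=\sum_{|x-y|=1}|\nabla(d_x^\dagger d_y)|^2,$$

and write $\mathcal D(w)=\langle w,\mathcal Dw\rangle$.

Let $\Xi\varphi=\int\varphi(r)f_r\,dr$, and let $|f|_*$ be the least $L^2(dr/\mu)$ norm of a function $\varphi$ with $\Xi\varphi=f$. Then $\|f\|\le C|f|_*$. By Fourier inversion, $|f|_*$ is finite whenever $f$ is a smooth function of $h_\perp$ applied to $\delta_1$.

We use the following terms.

- An *elementary factor* is $(d_x^\dagger d_y)^L$, $(d_x^\dagger d_y)^R$, or an $a$ or $b$ creation or annihilation operator for $\delta_x\otimes f$ with $\|f\|\le1$. It touches at most two columns $x$.
- A *probe* is $a(\delta_x\otimes f)$ or $b(\delta_x\otimes f)$ with $|f|_*\le1$, or $gq_x$, or $g\lambda|x-y|^{-1}\nabla(d_x^\dagger d_y)$. Every probe annihilates $\Omega$.
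- An operator is *controlled, of size $\kappa$*, if it is a sum or integral of monomials whose coefficients have absolute sum at most $\kappa$. Each monomial is a product of boundedly many elementary factors, followed on the right by a probe.
- A controlled operator of size $O(1)$ is *weak* if its coefficients have absolute sum $O(U)$ once its probes are also written as elementary factors.

For an operator $O$ with in-plane translates $O_x$, put $\|O\|_w^2=\sum_x\|O_xw\|^2$. For a smooth function $\Phi(p,\omega)$, put

$$q^\Phi=\frac1{|\Lambda|}\sum_{k,p}\Phi(p,e_{k+p}-e_k)\,\nabla(d^\dagger_{k+p}d_k).$$

Thus $q^1=q_0$ and $\partial_0q^\Phi=q^{-i\omega\Phi}$.

**Lemma 1.**
*(a) If $O$ is controlled of size $\kappa$, then $\|O\|_w\le C\kappa\,\mathcal D(w)^{1/2}$.*
*(b) For bounded $r$, $a_x(r)$ and $b_x(r)$ are controlled of bounded size. The operator $gq^\Phi$ is weak, with constants depending on finitely many derivatives of $\Phi$.*
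*(c) If $O$ is weak, then $\dot O-\partial_0O$ is controlled of size $O(U)$.*

*Proof.* (a) By the triangle inequality it suffices to treat probes. The $a$ and $b$ probes are bounded by Cauchy-Schwarz in $r$, and $gq_x$ is bounded by definition. For the last type use the Leibniz inequality

$$\|\nabla(OO')w\|\le\|O\|\,\|(\nabla O')w\|+\|O'\|\,\|(\nabla O)w\|.\tag{4}$$

The unitary $1-(d_x^\dagger-d_y^\dagger)(d_x-d_y)$ exchanges $d_x$ and $d_y$. Any $d_x^\dagger d_y$ is a nearest-neighbor bilinear conjugated by such exchanges along a shortest path. Equation (4) then gives $\|\nabla(d_x^\dagger d_y)\|_w\le C|x-y|\langle w,(P+P')w\rangle^{1/2}$. Since $\lambda\le1$, this proves (a).

(b) The in-plane propagator decays rapidly for bounded $r$, which gives the first claim. For the second, write $\Phi(p,e_{k+p}-e_k)=\Phi(p,0)+\lambda\tilde\Phi(k,p)$, where $\tilde\Phi$ is smooth uniformly in $\lambda$. The first term gives a rapidly convergent combination of the $q_x$. The second gives such a combination of the $\lambda\nabla(d_x^\dagger d_y)$.

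(c) $L-L_0$ is a sum of weak operators, one on each column, and only those touching a monomial of $O$ contribute to the commutator. In each resulting product, the right factor supplies the probe and the left factor supplies $O(U)$. ∎

**A growing quadratic form.** The next lemma constructs an operator whose expectation value increases under the exact dynamics. Here $d\Gamma$ denotes second quantization.

**Lemma 2.** *For small $U$ and large $\ell$ there is a self-adjoint operator $\mathcal N=d\Gamma(\mathsf A)+\sum_xW_x$ with the following properties.*

*(i) $\mathsf A$ acts on the height $j$ only, separately for $a$ and $b$. It is bounded in $\|\cdot\|$, and $\mathsf A\Xi=\Xi\tilde{\mathsf A}$ with $\tilde{\mathsf A}$ bounded on $L^2(dr/\mu)$. The operator $W$ is weak and is even in the $a,b$ fermions. In particular, $\mathcal N\Omega=0$.*

*(ii) $\dot{\mathcal N}$ is a constant multiple of $\mathcal D_\uparrow$ plus terms $\sum_xO_x^\dagger O'_x$, with $O$ and $O'$ controlled. The products of their sizes have a bounded sum.*

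*(iii) $\dot{\mathcal N}\ge c\,\mathcal D$.*

*Proof.* We build $\mathcal N=\mathcal N_1+\mathcal N_2+\mathcal N_3$ using a large time $R$, to be fixed below.

*Step 1: escape into the bulk.* Let

$$A(r)=1_{r<-R}-1_{r>R}-R^{-1/4}\int_0^r\mu,\qquad \mathcal N_1=\int A(r)N(r)\,dr.$$

Free evolution translates $r$, so $\partial_0\mathcal N_1=N(-R)+N(R)+R^{-1/4}\mathcal D_\uparrow$.

By Eq. (3), the interaction adds

$$i\sum_xa(\delta_x\otimes f)^\dagger(g\,b_x^\dagger q_x+U\alpha_xa_x)+\mathrm{h.c.},\qquad f=\Xi(AG),$$

and a similar term with $a$ and $b$ exchanged. Splitting the integral at $|r|=R$ gives $|f|_*^2\le\int A^2G^2/\mu\le CR^{-1/2}$. By Cauchy-Schwarz,

$$\dot{\mathcal N}_1\ge N(-R)+N(R)+\tfrac12R^{-1/4}\mathcal D_\uparrow-CR^{-1/4}g^2P-CU\mathcal D,\tag{5}$$

with $C$ independent of $R$.

*Step 2: comparing incoming and outgoing modes.* Define

$$E_x^r=\sum_y\langle\delta_{x,1},e^{irh}\delta_{y,1}\rangle\,b_y^\dagger q_y,\qquad Z_x(r)=a_x(r)+ig\int_{-R}^rE_x^s(r-s)\,ds,$$

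where $E_x^s(r-s)$ is $E_x^s$ evolved freely for time $r-s$. For $|r|\le R$ the second term in $Z_x(r)$ is weak. Equation (3) and Lemma 1(c) show that $\dot Z_x(r)-\partial_rZ_x(r)$ is controlled of size $C_RU$.

Set $\mathcal N_2=\sum_x\int_{-R}^R|Z_x(r)|^2dr$ and $\mathcal E_x=\int_{-R}^RE_x^s(R-s)\,ds$. Then

$$\dot{\mathcal N}_2\ge\sum_x\left(|a_x(R)+ig\mathcal E_x|^2-|a_x(-R)|^2\right)-C_RU\mathcal D .$$

Using $|X+Y|^2+|X|^2\ge\frac12|Y|^2$, we obtain

$$\dot{\mathcal N}_2+N(-R)+N(R)\ge\tfrac12g^2\sum_x|\mathcal E_x|^2-C_RU\mathcal D .\tag{6}$$

*Step 3: golden-rule positivity.* For smooth $\Psi(p,\omega,\omega')$, define

$$Q[\Psi]=\frac1{|\Lambda|}\sum_{p,k,k'}\Psi(p,e_{k+p}-e_k,e_{k'+p}-e_{k'})\,\nabla(d^\dagger_{k+p}d_k)^\dagger\,\nabla(d^\dagger_{k'+p}d_{k'}).$$

Then $Q[1]=P$ and $\partial_0Q[\Psi]=Q[i(\omega-\omega')\Psi]$. A product $\Psi=\overline{\Phi(p,\omega)}\,\Phi'(p,\omega')$ gives $\sum_x(q_x^\Phi)^\dagger q_x^{\Phi'}$. Only $|\omega|,|\omega'|\le8$ matter, so a Fourier expansion writes any smooth $\Psi$ as a rapidly convergent sum of such products.

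Normal order the factor $bb^\dagger$ in $g^2\sum_x|\mathcal E_x|^2$. The term with $b^\dagger b$ is bounded by $C_Rg^2\mathcal D$, by Lemma 1 with $b$ as the probe. The contraction is $g^2Q[\Psi_R]$, where

$$\Psi_R=\iint_{[-R,R]^2}G(s)G(s')G(s-s')F^\ell_p(s-s')\,e^{i\omega(R-s)-i\omega'(R-s')}\,ds\,ds'.$$

As $\ell\to\infty$ and then $R\to\infty$, $\Psi_R(p,\omega,\omega)$ converges uniformly to $S_1(p,\omega)$, because $G$ is integrable. Choose $c_0>0$ with $S_1\ge8c_0(1+\omega^2)$ on $\mathcal K$. For large $R$ and $\ell\ge\ell_R$,

$$\tfrac12\Psi_R(p,\omega,\omega)-c_0(1+\omega^2)\ge c_0\quad\text{on }\mathcal K .$$

Let $\Phi$ be a smooth real function equal on $\mathcal K$ to the square root of the left side. It can be chosen with derivative bounds independent of $\ell$. Put

$$\Delta=c_0(1+\omega\omega')+\Phi(p,\omega)\Phi(p,\omega')-\tfrac12\Psi_R,\qquad \Theta=\frac{\Delta(p,\omega,\omega')-\Delta(p,\omega,\omega)}{i(\omega-\omega')}.$$

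The function $\Theta$ is smooth. Since $\Delta(p,\omega,\omega)=0$ on $\mathcal K$, we have $\partial_0Q[\Theta]=Q[\Delta]$, which is self-adjoint. Let $\mathcal N_3$ be the self-adjoint part of $g^2Q[\Theta]$. Lemma 1(c) gives

$$\dot{\mathcal N}_3+\tfrac12g^2Q[\Psi_R]\ge c_0g^2(P+P_1)-C_RU\mathcal D,\qquad P_1=\sum_x|\partial_0q_x|^2.\tag{7}$$

*Step 4: summing the estimates.* Let $I_y$ be the commutator of the $\downarrow$ tunneling Hamiltonian with $m_y$, so that $\partial_0q_y=-i\nabla I_y$. For neighbors $x,y$,

$$-2\lambda\,d_x^\dagger d_y=[m_x,I_y]+[m_x,[m_x,I_y]].$$

Equation (4) then yields $\lambda^2P'\le C(P+P_1)$.

Fix $R$ so large that $CR^{-1/4}\le c_0/2$ in Eq. (5). From now on $R$ is absorbed into the constants. Adding Eqs. (5)–(7) proves (iii) for small $U$. Property (ii) follows from the displayed forms of the three terms and Lemma 1.

For (i), let $d\Gamma(\mathsf A)=\mathcal N_1+\sum_x\int_{-R}^R|a_x(r)|^2dr$. Every remaining term of $\mathcal N$ is even and weak.

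On each species, $\mathsf A=\int A_1(r)|f_r\rangle\langle f_r|\,dr$ with $A_1$ bounded. Plancherel's theorem gives $\int|\langle f_r,f\rangle|^2dr\le2\|f\|^2$, so $\mathsf A$ is bounded.

Also $\tilde{\mathsf A}\varphi=A_1\cdot(G*\varphi)$. Since $\mu(r)^{-1/2}\le C[\mu(r-r')^{-1/2}+\mu(r')^{-1/2}]$, Young's inequality gives

$$\|\mu^{-1/2}(G*\varphi)\|_2\le C\|\mu^{-1/2}G\|_2\|\varphi\|_1+C\|G\|_1\|\mu^{-1/2}\varphi\|_2\le C\|\mu^{-1/2}\varphi\|_2 .$$

This proves (i). ∎

**A monotone norm.** Write $O^\theta=e^{\theta\mathcal N}Oe^{-\theta\mathcal N}$, and let $O^{[\theta]}$ denote the same conjugation with $d\Gamma(\mathsf A)$ in place of $\mathcal N$.

**Lemma 3.** *The following hold for $|\theta|\le c$.*

*(a) If $O$ is controlled of size $\kappa$, then $\|O^\theta-O\|_w\le C|\theta|\kappa\,\mathcal D(w)^{1/2}$.*

*(b) $\int\mu(r)\|\hat a_0(r)^\theta-\hat a_0(r)\|_w^2\,dr\le C\theta^2\mathcal D(w)$, and likewise for $\hat b$.*

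*(c) If $O$ is a sum of products of boundedly many elementary factors, with absolute coefficient sum $\kappa$, then $\|O^\theta-O^{[\theta]}\|\le CU\kappa$ in operator norm.*

*Proof.* Conjugation by $e^{\theta d\Gamma(\mathsf A)}$ replaces each one-particle vector $f$ by $e^{\pm\theta\mathsf A}f$ and leaves columns unchanged. By Lemma 2(i), it preserves controlled and weak operators. Moreover, $O^{[\theta]}-O$ has size $C|\theta|\kappa$.

With $\mathcal W=\sum_xW_x$, the Dyson series is

$$O^\theta-O^{[\theta]}=\sum_{j\ge1}\int_{0\le\theta_1\le\dots\le\theta_j\le\theta}\big[\mathcal W^{[\theta_1]},\dots[\mathcal W^{[\theta_j]},O^{[\theta]}]\dots\big]\,d\theta_1\cdots d\theta_j,$$

with the analogous formula for $\theta<0$.

Expand it into monomials. Since $W$ is even, one of its monomials contributes only if it shares a column with the preceding ones. After $i$ commutators, at most $C(i+1)$ columns are involved. The monomials of $\mathcal W$ touching a given column have bounded total coefficient.

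The $j$-th term therefore has total coefficient at most $\kappa\,C^jj!\,|\theta|^j/j!$. Each of its products ends in a probe, preceded by an operator of norm at most $C^j$. Summing the geometric series and applying Lemma 1(a) proves (a). The same count in operator norm proves (c), because each factor of $W$ then contributes $O(U)$.

For (b), note that $a(f)$ commutes or anticommutes with every probe. The innermost commutator with $a(f)$ therefore only removes a creation operator from a monomial of $W$. The result is controlled with size $C\|f\|$, uniformly in $r$. As $\mu$ is integrable, the terms with $j\ge1$ obey the claimed bound.

The remaining term is $d\Gamma(V\Xi\Xi^\dagger V^\dagger)$, where $V=e^{-\theta\mathsf A}-1$ and $\Xi\Xi^\dagger=\int\mu|f_r\rangle\langle f_r|\,dr$. Since $V\Xi=\Xi(e^{-\theta\tilde{\mathsf A}}-1)$, it is at most $C\theta^2\mathcal D_\uparrow$. ∎

**Lemma 4.** *There is a constant $\varepsilon>0$ such that $M=e^{-\varepsilon\mathcal N}$ satisfies*

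$$\dot M\le-c\,M^{1/2}\mathcal DM^{1/2}.\tag{8}$$

*In particular, $\|M^{1/2}e^{isL}\phi\|\le\|M^{1/2}\phi\|$ for $s\ge0$.*

*Proof.* Duhamel's formula gives

$$\dot M=-\varepsilon\,M^{1/2}\int_{-1/2}^{1/2}(\dot{\mathcal N})^{\varepsilon\theta}\,d\theta\;M^{1/2}.$$

We have $(O^\dagger O')^\theta=(O^{-\theta})^\dagger O'^\theta$. Lemmas 1(a), 2(ii) and 3 therefore imply

$$|\langle w,[(\dot{\mathcal N})^{\varepsilon\theta}-\dot{\mathcal N}]w\rangle|\le C\varepsilon\,\mathcal D(w).$$

For a small fixed $\varepsilon$, Lemma 2(iii) gives Eq. (8). ∎

**Bounds uniform in frequency.** Define

$$\psi(s)=\int_0^se^{(iL-z)s'}\mathcal J\,ds',\qquad w(s)=M^{1/2}\psi(s).$$

Then $\partial_s\psi=(iL-z)\psi+\mathcal J$ and $\psi(s)\to u$ as $s\to\infty$. Let $\operatorname{Av}$ denote the upper limit of the time average over $[0,s_1]$ as $s_1\to\infty$.

**Lemma 5.**
*(a) If $Y=\sum_xO_x^\dagger\Omega$ with $O$ controlled of size $\kappa$, then $|\langle Y,u\rangle|\le C\kappa\lambda|\Lambda|/g$.*
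*(b) For $r\ge1$,*

$$\operatorname{Av}\Big(\sum_x\|M^{1/2}a_x(r)\psi\|^2\Big)^{1/2}\le Cr^{-1/2}\lambda|\Lambda|^{1/2}/g .$$

*Proof.* Since $\mathcal N\Omega=0$, Lemmas 1 and 3 give

$$|\langle Y,M^{\pm1/2}w\rangle|=\Big|\sum_x\langle\Omega,O_x^{\pm\varepsilon/2}w\rangle\Big|\le C\kappa|\Lambda|^{1/2}\mathcal D(w)^{1/2}.\tag{9}$$

The current on a bond $xy$ is proportional to $\lambda q_x(d_x^\dagger d_y+d_y^\dagger d_x)$. Thus $\mathcal J$ has the form of $Y$, with $\kappa=C\lambda/g$. Using $\operatorname{Re}z>0$ and Eqs. (8) and (9),

$$\frac d{ds}\|w\|^2\le-c\,\mathcal D(w)+2|\langle\mathcal J,M^{1/2}w\rangle|\le-\frac c2\,\mathcal D(w)+\frac{C\lambda^2|\Lambda|}{g^2}.$$

As $w(0)=0$, integration yields

$$\operatorname{Av}\mathcal D(w)\le C\lambda^2|\Lambda|/g^2.\tag{10}$$

Averaging Eq. (9) in time, with $M^{-1/2}w=\psi\to u$, proves (a).

For (b), differentiate $e^{(iL-z)(s-s')}a_x(r+s-s')\psi(s')$ with respect to $s'$. Use Eq. (3) and the fact that $a(f)\mathcal J=0$. With $r'=r+s-s'$, this gives

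$$a_x(r)\psi(s)=i\int_0^se^{(iL-z)(s-s')}G(r')\sum_y(e^{ir'h_\parallel})_{xy}\,(g\,b_y^\dagger q_y+U\alpha_ya_y)\,\psi(s')\,ds'.$$

The evolution contracts the $M$-norm, the in-plane propagator is unitary, and $gb_y^\dagger q_y+U\alpha_ya_y$ is controlled. Lemmas 1 and 3 then give

$$\Big(\sum_x\|M^{1/2}a_x(r)\psi(s)\|^2\Big)^{1/2}\le C\int_0^s|G(r+s-s')|\,\mathcal D(w(s'))^{1/2}\,ds'.$$

Now use Eq. (10) and $\int_r^\infty|G|\le Cr^{-1/2}$. ∎

**Proof of the theorem.** Fix a large time $s_0$. Let $\mathcal C'$ be the collision operator on the discrete momenta with kernel

$$S'(p,\omega)=\int_{-s_0}^{s_0}G(s)^2F_p^\ell(s)\cos(\omega s)\,ds .$$

We have $|S'-S|\le Cs_0^{-2}+C_{s_0}/\ell$. Hence $S'\ge c$ on $\mathcal K$ for large $s_0$ and $\ell$, and $\mathcal C'\ge c$ on odd functions.

Put $\chi=(\bar z+g^2\mathcal C')^{-1}v$ and $\kappa_0=\lambda/(|z|+g^2)$. The function $\chi$ is odd, with normalized $L^2$ norm at most $C\kappa_0$. It satisfies

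$$\chi_k=\frac{v_k+g^2|\Lambda|^{-1}\sum_{k'}S'(k-k',e_k-e_{k'})\,\chi_{k'}}{\bar z+g^2|\Lambda|^{-1}\sum_{k'}S'(k-k',e_k-e_{k'})}.$$

This formula extends $\chi$ to all $k$, with $|\chi|\le C\kappa_0$ and with derivatives of each order bounded by $C_{s_0}\kappa_0$. In position space, $X_0=\sum_k\chi_kd_k^\dagger d_k$ therefore has rapidly decaying coefficients and no diagonal part.

Define

$$X_1=-ig\int_0^{s_0}\Pi(s)X_0\,ds .$$

Since $L_0X_0=\Pi^\dagger X_0=BX_0=0$,

$$iLX_0+iL_0X_1=ig\,\Pi(s_0)X_0 .$$

Contracting the particle-hole pair gives

$$\begin{aligned}\Pi^\dagger\Pi(s)X_0&=\sum_{x,y}G(s)^2\,|(e^{ish_\parallel})_{xy}|^2\,q_xq_y(s)X_0\\&=\sum_kd_k^\dagger d_k\,\frac2{|\Lambda|}\sum_{k'}G(s)^2F^\ell_{k-k'}(s)\cos[s(e_k-e_{k'})]\,(\chi_k-\chi_{k'}).\end{aligned}$$

Thus $\bar zX_0+ig\Pi^\dagger X_1=\mathcal J$, and

$$(\bar z+iL)(X_0+X_1)=\mathcal J+ig\,\Pi(s_0)X_0+Y,\qquad Y=(\bar z+ig\Pi+iUB)X_1 .$$

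Pair this identity with $u$. Since $X_1$ is orthogonal to $\mathcal J$,

$$\langle\mathcal J,u\rangle=\langle X_0,\mathcal J\rangle-\langle ig\,\Pi(s_0)X_0,u\rangle-\langle Y,u\rangle.\tag{11}$$

We estimate the three terms in reverse order.

*The remainder.* Every monomial of $X_1$ contains $a$ and $b$ creation operators with finite $|\cdot|_*$ norm. Hence $X_1$ has the form required in Lemma 5(a), with size $C_{s_0}g\kappa_0$. So do $\Pi X_1$ and $BX_1$, because the terms of $\Pi$ and $B$ annihilate a monomial unless they share a column with it. The size of $Y$ is therefore at most $C_{s_0}(|z|+U)g\kappa_0\le C_{s_0}\lambda$. It follows that

$$|\langle Y,u\rangle|\le C_{s_0}U\,\lambda^2|\Lambda|/g^2 .$$

*The incoming pair.* Write $\Pi(s_0)X_0=\sum_xa_x(s_0)^\dagger y_x$, where $y_x=b_x(s_0)^\dagger q_x(s_0)X_0$. Since $X_0$ is an off-diagonal one-body operator,

$$\sum_x\|y_x\|^2=2\|X_0\|^2\le C\kappa_0^2|\Lambda|,$$

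with $C$ independent of $s_0$. Each $y_x$ contains a single $b$ excitation, so Lemma 3(c) gives $\|M^{-1/2}y_x\|\le C\|y_x\|+C_{s_0}U\kappa_0$. Cauchy-Schwarz and Lemma 5(b) now yield

$$\begin{aligned}|\langle ig\,\Pi(s_0)X_0,u\rangle|&\le g\operatorname{Av}\sum_x\|M^{-1/2}y_x\|\,\|M^{1/2}a_x(s_0)\psi\|\\&\le(Cs_0^{-1/2}+C_{s_0}U)\,\lambda^2|\Lambda|/g^2 .\end{aligned}$$

*The main term.* We have $\langle X_0,\mathcal J\rangle=n(1-n)\sum_k\bar\chi_kv_k$. Replace $S'$ by $S$ and the momentum sums by integrals. The extended function $\chi$ then solves $(\bar z+g^2\mathcal C)\chi=v$ up to an odd error bounded by $(Cs_0^{-2}+C_{s_0}/\ell)\lambda$. Since $\mathcal C\ge c$ on odd functions, $\langle X_0,\mathcal J\rangle/|\Lambda|$ differs from $K_B(z)$ by at most $(Cs_0^{-2}+C_{s_0}/\ell)\lambda^2/g^2$.

Inserting the three estimates in Eq. (11) gives

$$|K(z)-K_B(z)|\le\left(Cs_0^{-1/2}+C_{s_0}U+\frac{C_{s_0}}\ell\right)\frac{\lambda^2}{g^2}.$$

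Recall that $K_B(0)\ge c\lambda^2/g^2$. Choosing first $s_0$, and then $\ell_0$ and $U_0$, proves Eq. (1). ∎
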